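\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\el}{\stackrel{\mathcal L}{=}}

\begin{document}

\title{Ocone martingales and the reflection principle\\ at an arbitrary set of levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a continuous real-valued process started at $0$. We show that if $M$ satisfies the reflection principle at the three levels $0$, $a$ and $b$, where $0<a<b$ and $b/a$ is irrational, then $M$ is an Ocone local martingale from the time when it leaves $[-4b,4b]$. The constant $4$ is optimal. More generally, for every set of levels, we describe all continuous processes which satisfy the reflection principle at these levels. For sets containing $0$, an integral test decides whether all such unbounded processes become Ocone in finite time. The theorems of Chaumont and Vostrikova and of Brossard and Leuridan, where the levels accumulate at $0$, are limiting cases. The proofs reduce the problem, path by path, to a variant of Euclid's algorithm.
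\end{abstract}

\section{Introduction and main results}

A continuous local martingale $M$ with $M_0=0$ is said to be {\it Ocone}, after \cite{oc}, if $\int_0^\cdot H_s\,dM_s\el M$ for every $\{-1,1\}$-valued process $H$ which is predictable in the filtration of $M$. Equivalently, $M$ has the law of a Brownian motion run with an independent continuous clock, see \cite{oc,dey}. One would like to recognize these processes from as few symmetries as possible. Ocone showed that the reflections at deterministic times are enough. Dubins, \'Emery and Yor \cite{dey} reduced the case of the single integrand $H=\mathrm{sign}(M)$ to the ergodicity of the L\'evy transform, a proof of which is given in the recent preprint of Ling \cite{li}. Here we study Andr\'e's reflections at first passage times \cite{an}, which make sense without any martingale assumption.

Let $\Omega$ be the space of continuous functions $\omega:[0,\infty)\to\R$ with $\omega_0=0$, endowed with the topology of locally uniform convergence. A {\it process} is a random element of $\Omega$. Stopping times are those of the right-continuous canonical filtration of $\Omega$, without completion, and $\inf\emptyset=\infty$. The reflection at time $u\in[0,\infty]$ is the map
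\[
\rho_u(\omega)_t=\omega_t\ \mbox{ if } t\le u,\qquad \rho_u(\omega)_t=2\omega_u-\omega_t\ \mbox{ if } t>u .
\]
For $a\in\R$ we put $T_a=\inf\{t\ge0:\omega_t=a\}$ and $\Theta^a=\rho_{T_a}$, so that $\Theta^0(\omega)=-\omega$. Given $A\subset\R$, a process $M$ is called {\it $A$-invariant} if it satisfies the reflection principle at each level of $A$, that is
\[
\Theta^a(M)\el M\quad\mbox{for all } a\in A .
\]

Let $(a_n)$ be a sequence of positive numbers tending to $0$. Chaumont and Vostrikova \cite{cv} proved that the reflection principle at the levels $0$, $a_n$ and $2a_n$ forces $M$ to be an Ocone local martingale, and asked whether the levels $2a_n$ are needed. Brossard and Leuridan \cite{bl} showed that they are not. They also pointed out that the level $0$, which is not listed in \cite{cv}, is required, as $M_t=-t$ shows. Both theorems use infinitely many levels. For continuous processes and finitely many levels, the best result known to us is an approximate martingale property, \cite[Proposition 1]{bl}. It implies that if $M$ is $\{0,a,b\}$-invariant, where $a,b>0$ and $a/(a+b)$ is not dyadic, then $|\e M_S|\le a+b$ for every finite stopping time $S$ up to which the paths are uniformly bounded.

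Levels which stay away from $0$ impose at most a symmetry on the very beginning of the path. We shall see that they may nevertheless give the full Ocone property a little later.

\begin{definition}
A process $M$ is Ocone after the stopping time $U$ if, almost surely on $\{U<\infty\}$, the conditional law of $(M_{U+t}-M_U)_{t\ge0}$ given $(U,M_{\cdot\wedge U})$ is the law of an Ocone local martingale.
\end{definition}

For $r\ge0$, let $\sigma_r=\inf\{t\ge0:|\omega_t|>r\}$. With a set $A$ containing $0$ we associate
\begin{equation}\label{eta}
\eta(r)=\sup\{h>0:A\cap[-r,r]\subset h\Z\},\qquad R=\inf\{r>0:\eta(r)=0\},
\end{equation}
where $\sup\emptyset=0$. The function $\eta$ is nonincreasing, and $\eta(r)=0$ means that $A\cap[-r,r]$ generates a dense subgroup of $\R$.

\begin{theorem}\label{main1}
Suppose that $0\in A$ and $R<\infty$. Then every $A$-invariant process $M$ is Ocone after $\sigma_{4R}$. In particular, if $0<a<b$, $b/a$ is irrational and
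\[
\Theta^0(M)\el\Theta^a(M)\el\Theta^b(M)\el M,
\]
then $M$ is Ocone after $\sigma_{4b}$. Even in this case, $4$ cannot be replaced by a smaller constant. Moreover, if $T_a<\infty$ a.s.\ for some $a\in A\setminus\{0\}$, then $M$ is a.s.\ unbounded.
\end{theorem}

\begin{rem}
If $0$ is an accumulation point of $A$, then $R=0$. A process which is Ocone after $\sigma_0$ is an Ocone local martingale $($Lemma $\ref{after})$, so Theorem $\ref{main1}$ contains the main theorems of {\rm\cite{cv}} and {\rm\cite{bl}}. These theorems are not used in its proof.
\end{rem}

When $R=\infty$, no bounded interval has the property of Theorem \ref{main1}, see Section \ref{counter}. The Ocone property may still set in at a finite time, and the next result says exactly when.

\begin{theorem}\label{main2}
Suppose that $0\in A$ and $A\ne\{0\}$. The following are equivalent:
\begin{itemize}
\item[$(i)$] Every a.s.\ unbounded $A$-invariant process is Ocone after some a.s.\ finite stopping time.
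\item[$(ii)$] The integral $\int^\infty\eta(r)\,dr$ converges at infinity.
\end{itemize}
In this case, every a.s.\ unbounded $A$-invariant process with stationary increments is an Ocone local martingale.
\end{theorem}

\begin{rem}
Thus two levels $0$ and $a$ never suffice. The three levels of Theorem $\ref{main1}$ characterize Ocone local martingales among unbounded processes with stationary increments. The set $\{0\}\cup\{k+2^{-k}:k\ge1\}$ satisfies $(ii)$ although $R=\infty$.
\end{rem}

Both theorems come from a description of all $A$-invariant processes. Starting from a nonempty set $D_0\subset(0,\infty)$, define
\begin{equation}\label{algo}
\delta_n=\inf D_n,\qquad D_{n+1}=\{d-\delta_n,\ d+\delta_n:\ d\in D_n\}\setminus\{0\}.
\end{equation}
Let now $A$ be any set with at least two elements, which need not contain $0$. For $\omega\in\Omega$, put $\tau_0=\inf_{a\in A}T_a$. If $\tau_0<\infty$, then $x=\omega_{\tau_0}$ is one of the two numbers $\inf (A\cap[0,\infty))$ and $\sup (A\cap(-\infty,0])$. We run (\ref{algo}) from $D_0=\{|a-x|:a\in A\}\setminus\{0\}$ and set
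\begin{equation}\label{tau}
\tau_{n+1}=\inf\{t\ge\tau_n:|\omega_t-\omega_{\tau_n}|\in D_n\},\qquad \zeta=\lim_{n\to\infty}\tau_n ,
\end{equation}
with $\tau_{n+1}=\infty$ if $\tau_n=\infty$. By continuity, $|\omega_t-\omega_{\tau_n}|\le\delta_n$ between $\tau_n$ and $\tau_{n+1}$, with equality at $\tau_{n+1}$ if this time is finite. When $0\in A$, we have $\tau_0=x=0$ and the $\delta_n$ do not depend on $\omega$.

\begin{theorem}\label{main3}
Let $A\subset\R$ have at least two elements. A process $M$ is $A$-invariant if and only if $\rho_{\tau_n}(M)\el M$ for all $n\ge0$ and $M$ is Ocone after $\zeta$.
\end{theorem}

So the only constraint before $\zeta$ is that the pieces of the path between consecutive times $\tau_n$ carry symmetric signs.

\begin{corollary}\label{cor}
All $A$-invariant processes are Ocone local martingales if and only if either $0$ is a non-isolated point of $A$, or $A$ accumulates at $0$ from both sides.
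\end{corollary}

Section \ref{arith} deals with the algorithm (\ref{algo}) and is purely deterministic. In Section \ref{cuts} we find all the times at which a given path can be reflected by composing the maps $\Theta^a$. Theorem \ref{main3} and its corollary are proved in Section \ref{pr3}, and Theorems \ref{main1} and \ref{main2} in Section \ref{pr12}.

\section{Reflection levels and a Euclidean algorithm}\label{arith}

In this section we fix a nonempty set $D_0\subset(0,\infty)$, and $\eta$ and $R$ are given by (\ref{eta}) with $A=D_0\cup\{0\}$. We write
\[
s_n=\delta_0+\dots+\delta_{n-1},\qquad L=\sum_{n\ge0}\delta_n .
\]
Note that if $\delta_n\notin D_n$, then $\delta_k=0$ for all $k>n$, so that $L<\infty$.

\subsection{A combinatorial lemma}

\begin{lemma}\label{comp}
$(i)$ Let $d\le e$ be elements of $D_n$ with $s_n+d<L$. Then $s_n+d=s_m$ for some $m>n$, and $e\pm(s_k-s_n)\in D_k\cup\{0\}$ for $n\le k\le m$.

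$(ii)$ If $D_0\cap(0,r]\subset h\Z$ for some $h>0$, then $\delta_n\ge h$ whenever $s_{n+1}<r$. In particular $L\ge r$.
\end{lemma}

\begin{proof}
$(i)$ Suppose that $k\ge n$, that $s_k<s_n+d$, and that $d-(s_k-s_n)$ and $e\pm(s_k-s_n)$ belong to $D_k$. This is true for $k=n$. Then $\delta_k\le d-(s_k-s_n)$, that is $s_{k+1}\le s_n+d$, and the same three numbers with $k+1$ in place of $k$ belong to $D_{k+1}\cup\{0\}$. We continue as long as the inequality is strict. Since $L>s_n+d$, equality must occur.

$(ii)$ We have $D_n\cap(0,r-s_n]\subset h\Z$ by induction. Indeed, an element of $D_{n+1}\cap(0,r-s_{n+1}]$ has the form $d\pm\delta_n$ with $d\in D_n\cap(0,r-s_n]$, and this finite set then contains $\delta_n$. If $s_{n+1}<r$, the same set is nonempty, so $\delta_n\ge h$. Finally, $L<r$ would give $\delta_n\ge h$ for all $n$, which is absurd.
\end{proof}

The first assertion allows us to follow only a few elements of $D_n$. A {\it move} replaces a finite set $C\subset(0,\infty)$, with least element $d$, by a nonempty subset of $\{e\pm d:e\in C\}\setminus\{0\}$. Its {\it cost} is $d$. We use four types of {\it configurations}, in which all parameters are positive.
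\[
\begin{array}{c|c|c|c|c}
\mbox{type}&\mbox{set}&\mbox{condition}&\mbox{weight}&\mbox{ratio}\\ \hline
\mathrm{I}&\{a,b\}&a<b&4b&b/a\\
\mathrm{II}&\{h,c,c+h\}&h<c&3c/2+4h&c/h\\
\mathrm{III}&\{h,2h,y\}&y\notin h\Z&y+7h/2&y/h\\
\mathrm{IV}&\{h,2h\}&&4h&2
\end{array}
\]

\begin{lemma}\label{key}
From any configuration of type {\rm I}, {\rm II} or {\rm III}, a nonempty finite sequence of moves leads to a new configuration such that
\[
\mbox{total cost}+\mbox{new weight}\le\mbox{old weight}.
\]
If the old ratio is irrational, so is the new one. From type {\rm III}, the total cost is at least $y$.
\end{lemma}

\begin{proof}
{\it Type} I. A move of cost $a$ gives $\{2a,b-a,b+a\}$. If $b\ne3a$, this set is of type II, with $\{h,c\}=\{2a,b-a\}$. Whichever of these two numbers is the larger, its weight is at most $\frac32(2a)+4(b-a)=4b-a$. If $b=3a$, the set is $\{2a,4a\}$, of type IV, and $a+8a\le4b$.

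{\it Type} II. By scaling, let $h=1$. Take $k\ge1$ with $2^k-1<c\le2^{k+1}-1$, put $\theta=c+1-2^k\in(0,2^k]$, and let
\[
C_j=\{2^j\}\cup\{c+1-2^j+i:\ 0\le i<2^{j+1}\},\qquad 0\le j\le k,
\]
where $i$ runs over integers. The initial set is $C_0$. For $j<k$, the least element of $C_j$ is $2^j$, and the move which discards nothing gives $C_{j+1}$. The least element of $C_k$ is $\theta$, and one more such move gives
\[
C_{k+1}=\Big(\{2^k-\theta,\,2^k+\theta\}\cup\{i,\ 2\theta+i:\ 0\le i<2^{k+1}\}\Big)\setminus\{0\}.
\]
The total cost is $2^k-1+\theta=c$. Let
\begin{equation}\label{y}
y=\min(2^k-\theta,\,2\theta)\le\frac{2^k+\theta}2=\frac{c+1}2 .
\end{equation}
If $y\notin\Z$, we keep $\{1,2,y\}$, and $c+y+\frac72\le\frac32c+4$. Otherwise we keep $\{1,2\}$, and $c+4\le\frac32c+4$.

{\it Type} III. Let $h=1$ and let $f\in(0,1)$ be the fractional part of $y$. If $y>1$, a move of cost $1$ leads from $\{1,2,y\}$ to $\{1,2,y-1\}$. In this way we reach $\{1,2,f\}$, and then
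\[
C=\{2f,\ 1-f,\ 1+f,\ 2-f\},
\]
at total cost $y$. It remains to bound the further cost plus the new weight by $7/2$. In the first four cases below no further move is needed.
\begin{itemize}
\item If $f\le1/4$, keep $\{2f,1-f,1+f\}$, of type II and weight $\frac32+\frac{13}2f\le\frac{25}8$.
\item If $f\ge1/2$, keep the same set, whose weight is now $4-f\le\frac72$.
\item If $f=1/3$, keep $\{2f,1+f\}$, of type IV and weight $\frac83$.
\item If $1/4<f\le3/7$ and $f\ne1/3$, keep $\{2f,1-f\}$, of type I and weight at most $\frac{24}7$.
\item If $3/7<f<1/2$, make three moves, of costs $1-f$, $3f-1$ and $1-f$:
\begin{align*}
C&\longrightarrow\{3f-1,\ 2f,\ 1,\ 2-2f\}\\
&\longrightarrow\{1-f,\ 2-3f,\ 3-5f,\ 6f-2\}\\
&\longrightarrow\{1-2f,\ 2-4f,\ 7f-3\}.
\end{align*}
Their total cost is $1+f<3/2$. If $7f-3\notin(1-2f)\Z$, the last set is of type III and has weight $1/2$. Otherwise keep $\{1-2f,2-4f\}$, whose weight is less than $4/7$.
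\end{itemize}
In all cases, type IV is reached only if the old ratio is rational. When another type is reached, the new ratio is a nonconstant homographic function of the old one, with rational coefficients. So irrationality is preserved.
\end{proof}

\begin{lemma}\label{dich}
Suppose that $D_n$ contains a configuration of type {\rm I}, {\rm II} or {\rm III} with weight $V$, and that $L>s_n+V$. Then its ratio is rational, and there are $m>n$ and $g>0$ such that
\[
\{g,2g\}\subset D_m,\qquad s_m+4g\le s_n+V .
\]
For type {\rm III}, we may also require $s_m\ge s_n+y$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{key} repeatedly, as long as type IV is not reached. The accumulated cost never exceeds $V$. By Lemma \ref{comp} $(i)$, each set met on the way is contained in some $D_m$, where $s_m-s_n$ is the accumulated cost, and $m$ increases at each move. Only finitely many $m$ satisfy $s_m\le s_n+V$. Hence type IV is reached, and all the assertions follow from Lemma \ref{key}.
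\end{proof}

\subsection{The sum of the steps}

\begin{proposition}\label{sum}
We have $R\le L\le4R$. The supremum of $L/b$ over the sets $D_0=\{a,b\}$ with $a<b$ and $b/a$ irrational is equal to $4$.
\end{proposition}

\begin{proof}
The lower bound follows from Lemma \ref{comp} $(ii)$. Let $r>R$. The set $D_0\cap(0,r]$ lies in no lattice $h\Z$, so either it contains two elements with irrational ratio, or it is infinite. In the first case $L\le4r$ by Lemma \ref{dich}. In the second case $L\le r$. Indeed, if $L>r$, then by Lemma \ref{comp} $(i)$ each element of this set is one of the finitely many $s_m\le r$. Therefore $L\le4R$.

To see that $4$ is approached, take $k\ge1$ and an irrational $\theta\in(2^k/3,\,2^k/3+1)$. Put $c=2^k-1+\theta$, $a=c/2$, $b=a+1$ and $D_0=\{a,b\}$, so that $R=b$. Then $D_1=\{1,c,c+1\}$. With the notation of the proof of Lemma \ref{key} we have $D_{k+2}=C_{k+1}$ and $s_{k+2}=a+c=3a$. The number (\ref{y}) is $y=2^k-\theta>a-1$, and all elements of $C_{k+1}$ smaller than $y$ are integers. Lemma \ref{comp} $(ii)$, applied to the algorithm started from $D_{k+2}$, gives
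\[
L\ge3a+y>4b-5 .
\]
Since $b\to\infty$ as $k\to\infty$, the result follows.
\end{proof}

\subsection{The sum of the squares}

\begin{proposition}\label{squares}
$(i)$ If $D_0$ has at least two elements and lies in a lattice $h\Z$, then for large $n$, $\delta_n$ is the positive generator $g^*$ of the group generated by the numbers $d\pm d'$, where $d,d'\in D_0$.

$(ii)$ For every $D_0$, we have $\sum\delta_n^2<\infty$ if and only if $\int^\infty\eta(r)\,dr<\infty$.
\end{proposition}

\begin{proof}
If $L<\infty$, then $R<\infty$, so $D_0$ lies in no lattice and both conditions in $(ii)$ hold. If $D_0=\{d\}$, then $\delta_n=2^nd$ and both fail. So we assume that $L=\infty$ and that $D_0$ has at least two elements. Each $D_n$ then has at least two elements, and by Lemma \ref{comp} $(i)$ it has only finitely many in any bounded interval.

Suppose that $\sum\delta_n^2<\infty$ and take $\alpha>\sup_n\delta_n$. By Lemma \ref{comp} $(ii)$, $\delta_n\ge\eta(r+\alpha)$ for $r\ge s_n$. Thus $\delta_n^2\ge\int_{s_n}^{s_{n+1}}\eta(r+\alpha)\,dr$, and the integral in $(ii)$ converges.

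For the other assertions, we construct indices $1\le n_1<n_2<\dots$ and numbers $g_i$ with $\{g_i,2g_i\}\subset D_{n_i}$. Lemma \ref{dich}, applied to two elements of $D_0$, gives $n_1$ and $g_1$. If $D_{n_i}\subset g_i\Z$, we stop. Otherwise let $y_i$ be the least element of $D_{n_i}\setminus g_i\Z$. Lemma \ref{dich}, applied to $\{g_i,2g_i,y_i\}$, gives $n_{i+1}$ and $g_{i+1}$ with
\begin{equation}\label{stage}
y_i\le s_{n_{i+1}}-s_{n_i}\le y_i+\tfrac72g_i,\qquad g_{i+1}\le\tfrac78g_i .
\end{equation}
A move of cost $g_i$ reproduces the set $\{g_i,2g_i\}$. So Lemma \ref{comp} $(i)$ shows that for every $k\ge n_i$, the set $D_k$ contains $g_i-t$ and $2g_i-t$ for some $t\in[0,g_i)$. In particular
\begin{equation}\label{small}
\delta_k\le g_i\quad\mbox{for } k\ge n_i .
\end{equation}
It also follows that there is a constant $\beta$ such that every $D_k$, $k\ge0$, has an element $e_k\in(\delta_k,\beta]$. Consequently $D_{k+1}\cap(0,2\beta]$ contains a triple of the form $p,\,q,\,p+q$, with $p=2\delta_k$ and $q=e_k-\delta_k$.

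We claim that for $n\ge1$, $g>0$ and $\ell\ge2\beta$,
\begin{equation}\label{back}
D_n\cap(0,\ell]\subset g\Z\ \Longrightarrow\ d\pm d'\in g\Z\ \mbox{ for all } d,d'\in D_0\cap(0,\ell+s_n].
\end{equation}
Indeed, suppose that $D_{k+1}\cap(0,\ell]\subset g\Z$. Then $2\delta_k\in g\Z$, and all elements of $D_k\cap(0,\ell+\delta_k]$ are congruent to $\delta_k$ modulo $g$. If $k\ge1$, these elements include a triple $p,q,p+q$, whence $\delta_k\in g\Z$ and $D_k\cap(0,\ell+\delta_k]\subset g\Z$. Going down to $k=0$ proves (\ref{back}).

If the construction stops at stage $i$, then $\delta_n=g_i$ for $n\ge n_i$, and by (\ref{back}) all the numbers $d\pm d'$ belong to $g_i\Z$. Under the assumption of $(i)$, we have $D_n\subset g^*\Z$ for $n\ge1$, so every $g_i$ belongs to $g^*\Z$. By (\ref{stage}) the construction stops, and its last term is $g_i=g^*$. This proves $(i)$.

Finally suppose that $\int^\infty\eta(r)\,dr<\infty$. The construction does not stop, since otherwise $D_0\subset\frac12g_i\Z$. If $y_i>2\beta$, then (\ref{back}) gives $\eta\ge g_i/2$ on $[s_{n_i},s_{n_i}+y_i)$. These intervals are disjoint by (\ref{stage}), and $\eta$ is bounded on $[\delta_0,\infty)$. From (\ref{stage}) and (\ref{small}) we obtain
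\[
\sum_{n\ge n_1}\delta_n^2\le\sum_ig_i\big(y_i+\tfrac72g_i\big)
\le2\int_{\delta_0}^\infty\eta(r)\,dr+\sum_ig_i\big(2\beta+\tfrac72g_i\big)<\infty .\qedhere
\]
\end{proof}

\section{Reflection property and cut times}\label{cuts}

\subsection{The orbit of a path}

Let $A\subset\R$ have at least two elements. Let $G$ be the group generated by the involutions $\Theta^a$, $a\in A$, and let $G\omega$ be the orbit of $\omega$. The {\it cut times} of $\omega$ are the elements of
\[
K(\omega)=\{T_a(\omega'):a\in A,\ \omega'\in G\omega\}\setminus\{\infty\}.
\]
This set is the same for all paths of an orbit.

By Galmarino's test \cite[Chapter I, Exercise 4.21]{ry}, if $U$ is a stopping time, $U(\omega)<t$ and $\omega'=\omega$ on $[0,t]$, then $U(\omega')=U(\omega)$. We call a Borel map $S:\Omega\to[0,\infty]$ {\it strict} if $S(\omega')=S(\omega)$ whenever $\omega'=\omega$ on $[0,S(\omega)]$. Then $S$ is a stopping time and $\rho_S$ is a Borel involution. If two paths agree on $[0,t]$, so do their images under $\Theta^a$. Hence $T_a\circ\phi$ is strict for all $a\in A$ and $\phi\in G$.

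The next two lemmas are, up to a passage to the limit, a pathwise form of the stability properties found by Brossard and Leuridan \cite[Section 2]{bl}.

\begin{lemma}\label{orbit}
The orbit $G\omega$ consists of the paths $\rho_{t_1}\cdots\rho_{t_k}(\omega)$, where $k\ge0$ and $t_1,\dots,t_k\in K(\omega)$.
\end{lemma}

\begin{proof}
Every path of the orbit has this form. As $K$ is constant on orbits, it is enough for the converse to show that each $S=T_a\circ\phi$ satisfies $\rho_S(\omega)\in G\omega$ for all $\omega$. This is clear when $\phi$ is the identity. Assume it for $S$, and let us check it for $S\circ\Theta^b$, $b\in A$. Put $u=T_b(\omega)$, $\omega'=\rho_u(\omega)$ and $t=S(\omega')$. If $t\le u$, then $S(\omega)=t$, and $\rho_t(\omega)\in G\omega$. If $t>u$, then $\rho_t(\omega')\in G\omega$, and this path first hits $b$ at time $u$. Since reflections at fixed times commute, $\rho_t(\omega)=\rho_u\rho_t(\omega')=\Theta^b(\rho_t(\omega'))\in G\omega$.
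\end{proof}

\begin{lemma}\label{next}
Let $A$ be countable and let $M$ be $A$-invariant. If $U$ is a stopping time, then so is $U^+=\inf(K\cap(U,\infty))$, and $\rho_{U^+}(M)\el M$. The same conclusions hold for $\inf K$.
\end{lemma}

\begin{proof}
Let $Q$ be the law of $M$ and let $(S_i)$ be an enumeration of the times $T_a\circ\phi$. The time $V_n=\inf\{S_i:i\le n,\ S_i>U\}$ is strict, so $\psi=\rho_{V_n}$ is a Borel involution. By Lemma \ref{orbit} there is a countable Borel partition $(\Omega_\phi)_{\phi\in G}$ of $\Omega$ such that $\psi=\phi$ on $\Omega_\phi$. For every Borel set $F$,
\[
Q(\psi(F))=\sum_\phi Q(\phi(F\cap\Omega_\phi))=\sum_\phi Q(F\cap\Omega_\phi)=Q(F).
\]
Now $V_n$ decreases to $U^+$ and $u\mapsto\rho_u(\omega)$ is continuous, which gives the result. For $\inf K$, drop the condition $S_i>U$.
\end{proof}

\subsection{Description of the cut times}

We fix $\omega\in\Omega$. For $u\in K=K(\omega)$, let
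\[
\D(u)=\{|a-\omega'_u|:\ a\in A,\ \omega'\in G\omega,\ T_a(\omega')>u\}\subset(0,\infty).
\]
These are the distances, at time $u$, from the paths of the orbit to the levels that they have not yet visited.

\begin{lemma}\label{step}
Let $u\in K$, let $d\le e$ be elements of $\D(u)$, and suppose that $v=\inf\{t\ge u:|\omega_t-\omega_u|=d\}$ is finite. Then $v\in K$ and $e\pm d\in\D(v)\cup\{0\}$.
\end{lemma}

\begin{proof}
Write $e=|a-\omega'_u|$ as in the definition of $\D(u)$. In the expression of $\omega'$ given by Lemma \ref{orbit}, we may delete the reflections at times $t_i\ge u$, and then add $\rho_u$ or not. So $G\omega$ contains the two paths which are equal to $\omega'$ on $[0,u]$ and to $\omega'_u\pm(\omega_t-\omega_u)$ for $t\ge u$. Neither hits $a$ before $v$, and their distances to $a$ at time $v$ are $e-d$ and $e+d$. The case $e=d$ shows that $v\in K$.
\end{proof}

The recursion in the next proof is the doubling map of \cite[Section 3]{bl}, modified so that it can always be continued.

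\begin{lemma}\label{osc}
Let $u\in K$ and let $d<e$ be elements of $\D(u)$. On any open subinterval of $(u,\infty)$ which does not meet $K$, the oscillation of $\omega$ is at most $d+e$.
\end{lemma}

\begin{proof}
Define pairs $d_k<e_k$ by $(d_0,e_0)=(d,e)$ and
\[
\{d_{k+1},e_{k+1}\}=\begin{cases}\{2d_k,\ e_k-d_k\}&\mbox{if } e_k\ne3d_k,\\ \{2d_k,\ e_k+d_k\}&\mbox{if } e_k=3d_k.\end{cases}
\]
The first rule preserves the sum $d_k+e_k$. If the second rule is ever used, the pair is equal to $\{(d+e)/2,\,d+e\}$ from then on. So $d_k\le(d+e)/2$ for all $k$. Moreover $d_{k+1}=2d_k$ whenever $d_k<(d+e)/4$, so $d_k$ does not tend to $0$. Put $u_0=u$ and $u_{k+1}=\inf\{t\ge u_k:|\omega_t-\omega_{u_k}|=d_k\}$. By continuity, $u_k\to\infty$. By Lemma \ref{step} and induction, each finite $u_k$ belongs to $K$, with $d_k,e_k\in\D(u_k)$. The oscillation of $\omega$ on $[u_k,u_{k+1})$ is at most $2d_k\le d+e$.
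\end{proof}

\begin{proposition}\label{structure}
For every $\omega\in\Omega$:
\begin{itemize}
\item[$(i)$] $\tau_0=\inf K$ and $\tau_{n+1}=\inf(K\cap(\tau_n,\infty))$ for all $n\ge0$;
\item[$(ii)$] $\omega$ is constant on each open subinterval of $(\zeta,\infty)$ which does not meet $K$.
\end{itemize}
\end{proposition}

\begin{proof}
A path which agrees with $\omega$ before time $\tau_0(\omega)$ hits no level of $A$ before this time, so the maps $\Theta^a$ do not change this part of it. Hence all paths of $G\omega$ agree up to $\tau_0$, and $\tau_0=\inf K$. We may assume that $\tau_0<\infty$, and we write $x=\omega_{\tau_0}$.

Call $n$ {\it regular} if $\tau_n<\infty$, $x\in A$, and $\delta_k\in D_k$ for all $k<n$. We show by induction that for regular $n$,
\begin{equation}\label{reg}
\tau_n\in K,\qquad \D(\tau_n)=D_n,\qquad \tau_{n+1}=\inf(K\cap(\tau_n,\infty)).
\end{equation}
If $0$ is regular, then $\tau_0=T_x$ and the first two assertions are clear. Assume these two for some $n$. Lemma \ref{step} gives $\inf(K\cap(\tau_n,\infty))\le\tau_{n+1}$. Let $\omega'\in G\omega$ have the same increments as $\omega$ on $[\tau_n,\tau_{n+1})$, up to a common sign. If $t=T_a(\omega')\in(\tau_n,\tau_{n+1})$ for some $a\in A$, then
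\[
|\omega_t-\omega_{\tau_n}|=|a-\omega'_{\tau_n}|\in\D(\tau_n)=D_n,
\]
contrary to (\ref{tau}). So there is no such $t$, and every $\Theta^a(\omega')$ has the same property as $\omega'$. The whole orbit therefore has this property, and $K$ does not meet $(\tau_n,\tau_{n+1})$. This is the third assertion.

If $n+1$ is regular too, then Lemma \ref{step} with $d=\delta_n$ gives $\tau_{n+1}\in K$ and $D_{n+1}\subset\D(\tau_{n+1})$. Conversely, let $\omega'\in G\omega$ and $a\in A$ with $T_a(\omega')>\tau_{n+1}$. Then $e=|a-\omega'_{\tau_n}|\in D_n$, and $|a-\omega'_{\tau_{n+1}}|$ is nonzero and equal to $e\pm\delta_n$. This completes the induction.

Let $N\le\infty$ be the first index which is not regular. If $N<\infty$ and $\tau_N=\infty$, or if $N=\infty$ and $\zeta=\infty$, nothing more has to be proved. Two cases remain.

{\it Case $1$: $N=\infty$ and $\zeta<\infty$.} Then $(i)$ is contained in (\ref{reg}). The $\delta_n$ are positive and, by continuity of $\omega$ at $\zeta$, they tend to $0$. So $\delta_{n+1}<2\delta_n$ for infinitely many $n$. Both numbers belong to $D_{n+1}=\D(\tau_{n+1})$, and $(ii)$ follows from Lemma \ref{osc}.

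{\it Case $2$: $N<\infty$ and $\tau_N<\infty$.} We claim that $\delta_N=0$, and that there are cut times $v_j$ decreasing strictly to $\tau_N$ such that the values $\omega_{v_j}$ are distinct and $\D(v_j)$ contains two distinct numbers which tend to $0$ as $j\to\infty$.

If $N=0$, then $x\notin A$, so there are levels $a_j\in A$ such that $v_j=T_{a_j}$ decreases strictly to $\tau_0$. They converge to $x$, and we may assume that they do so monotonically. Then $\D(v_j)$ contains $|a_{j-1}-a_j|$ and $|a_{j-2}-a_j|$. If $N\ge1$, then $\delta_{N-1}\notin D_{N-1}$. Take $d_j\in D_{N-1}$ decreasing strictly to $\delta_{N-1}$, and let $v_j=\inf\{t\ge\tau_{N-1}:|\omega_t-\omega_{\tau_{N-1}}|=d_j\}$. For large $j$ these times are finite, and they decrease strictly to $\tau_N$. By Lemma \ref{step} they are cut times, and $\D(v_j)$ contains $d_{j-1}-d_j$ and $d_{j-2}-d_j$. In both situations $\delta_N=0$, and the claim is proved.

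By the claim, $\omega$ is not constant on any interval $[\tau_N,\tau_N+\varepsilon]$, and $\delta_n=0$ for $n\ge N$. Hence $\tau_n=\tau_N=\zeta$ for $n\ge N$. As $K$ accumulates at $\zeta$ from the right, $(i)$ holds for $n\ge N$ as well. An interval as in $(ii)$ lies in $(v_j,\infty)$ for all large $j$, and we conclude by Lemma \ref{osc}.
\end{proof}

\section{Proof of Theorem \ref{main3}}\label{pr3}

We use Ocone's characterization \cite[Theorem A]{oc} in the following form: {\it a process $X$ such that $\rho_t(X)\el X$ for all $t\ge0$ is an Ocone local martingale.}

As noted in \cite{bl}, $X$ need not be assumed to be a local martingale. Let us recall why. Approximation from above by dyadic times gives $\rho_S(X)\el X$ for all stopping times $S$. If $(S_k)$ are the successive times at which $X$ has moved by $\varepsilon$, then $(X_{S_k\wedge t})_k$ has bounded, conditionally symmetric increments, so it is a martingale. Let $S\le t$ be a stopping time up to which $X$ is uniformly bounded. Stopping this martingale at the first $k$ with $S_k>S$ gives $|\e X_S|\le2\varepsilon$. Hence $\e X_S=0$, and $X$ is a local martingale.

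\begin{lemma}\label{after}
A process $M$ is Ocone after $U$ if and only if $\rho_S(M)\el M$ for every stopping time $S\ge U$. It is then Ocone after every stopping time $U'\ge U$. If $M$ is Ocone after $\sigma_0$, it is an Ocone local martingale.
\end{lemma}

\begin{proof}
On $\{U<\infty\}$, let $Y=(U,M_{\cdot\wedge U})$ and $X=M_{U+\cdot}-M_U$. Given $Y$, the time $S-U$ is a stopping time for $X$, and the law of an Ocone local martingale is invariant under reflection at any stopping time. So the condition is necessary. Conversely, for $t>0$, the map $\rho_{U+t}$ leaves $Y$ unchanged and replaces $X$ by $\rho_t(X)$. So almost surely, the conditional law of $X$ given $Y$ is invariant under $\rho_t$ for all rational $t>0$, and by continuity for all $t\ge0$. It is therefore the law of an Ocone local martingale. The second assertion follows from the first. For the last one, note that $\rho_t=\rho_{t\vee\sigma_0}$.
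\end{proof}

\noindent{\it Proof of Theorem $\ref{main3}$.} We first choose a countable set $A'\subset A$ which gives the same times $\tau_n$ as $A$. Start from a countable dense subset of $A$. For each of the two possible values of $x$, add $x$ itself if $x\in A$. For each of these values and each $n$ with $\delta_n\in D_n$, add also a level $a$ such that $\delta_n$ is obtained from $|a-x|$ in $n$ steps of (\ref{algo}). The time $\tau_0$ is the same for $A'$ and $A$. By induction, the set $D'_n$ associated with $A'$ is dense in $D_n$, and it contains $\delta_n$ if $D_n$ does. Given $\tau_n$, the time $\tau_{n+1}$ depends on $D_n$ only through $\delta_n$ and through whether $\delta_n\in D_n$. So $A'$ is as required. In particular, by Lemma \ref{next} and Proposition \ref{structure} $(i)$, the $\tau_n$ and $\zeta$ are stopping times.

Let $M$ be $A$-invariant, and apply Section \ref{cuts} to $A'$. Lemma \ref{next} and Proposition \ref{structure} $(i)$ give $\rho_{\tau_n}(M)\el M$ for all $n$. Let $S\ge\zeta$ be a stopping time. By Proposition \ref{structure} $(ii)$, every path is constant between $S$ and $S^+$, so $\rho_S=\rho_{S^+}$. Lemma \ref{next} gives $\rho_S(M)\el M$, and $M$ is Ocone after $\zeta$ by Lemma \ref{after}.

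Conversely, let $M$ satisfy the two conditions of the theorem, let $Q$ be its law, and fix $a\in A$. By Proposition \ref{structure} $(i)$, now applied to $A$, the events
\[
E_n=\{T_a=\tau_n<\tau_{n+1}\},\quad 0\le n<\infty,\qquad E_\infty=\{T_a\ge\zeta\}
\]
form a partition of $\Omega$. They are invariant under $\Theta^a$, because $T_a$ and $K$ are. On $E_n$, the map $\Theta^a$ coincides with a map $\psi_n$ which preserves $Q$, namely $\psi_n=\rho_{\tau_n}$ for finite $n$ and $\psi_\infty=\rho_{T_a\vee\zeta}$. For every Borel set $F$ we get
\[
Q(\Theta^a\in F)=\sum_{n\le\infty}Q\big(E_n\cap\{\Theta^a\in F\}\big)\le\sum_{n\le\infty}Q(\psi_n\in E_n\cap F)=Q(F).
\]
The same inequality for the complement of $F$ shows that $\Theta^a$ preserves $Q$.\qed

\medskip

\noindent{\it Proof of Corollary $\ref{cor}$.} In both cases of the statement we have $\zeta=\sigma_0$, so Theorem \ref{main3} and Lemma \ref{after} apply. Otherwise consider $M_t=\varepsilon\,(t\wedge c)$ for a small $c>0$. If $0$ is an isolated point of $A$, let $\varepsilon$ be a symmetric random sign. If $0\notin A$, let $\varepsilon$ be a fixed sign pointing to a side from which $A$ does not accumulate at $0$. Then $M$ is $A$-invariant, and it is not a local martingale.\qed

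\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{pr12}

From now on $0\in A$ and $A\ne\{0\}$. Then $\tau_0=0$ and $D_0=\{|a|:a\in A\}\setminus\{0\}$, and the quantities $\eta$ and $R$ of Section \ref{arith} are those of $A$. Since $|\omega_t|\le L$ for $t<\zeta$, we have
\begin{equation}\label{window}
\zeta\le\sigma_L\quad\mbox{if } L<\infty.
\end{equation}

\subsection{A counterexample}\label{counter}

Let $(\varepsilon_n)_{n\ge0}$ be independent symmetric signs. Let $Z$ be the process which has slope $\varepsilon_n$ on $[s_n,s_{n+1}]$, and is constant after time $L$ if $L<\infty$. We have $\tau_n(Z)=s_n$ if $\delta_k\in D_k$ for all $k<n$, and $\tau_n(Z)=\infty$ otherwise. So $\rho_{\tau_n}(Z)\el Z$, and $Z$ is constant after $\zeta$. By Theorem \ref{main3}, $Z$ is $A$-invariant. For $A=\{0,1\}$ we have $\delta_n=2^n$, and $Z$ is the linear interpolation of the second counterexample of \cite{cv}.

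Let $r<L$ and choose $n$ with $s_n>r$. With positive probability, $Z_t=t$ on $[0,s_n]$. A continuous local martingale has a.s.\ no linear piece of nonzero slope, so
\begin{equation}\label{not}
Z\mbox{ is not Ocone after }\sigma_r\mbox{ for any } r<L .
\end{equation}

\subsection{End of the proofs}

\noindent{\it Proof of Theorem $\ref{main1}$.} By Proposition \ref{sum} and (\ref{window}), $\zeta\le\sigma_L\le\sigma_{4R}$. Theorem \ref{main3} and Lemma \ref{after} show that $M$ is Ocone after $\sigma_L$, and after $\sigma_{4R}$. In view of (\ref{not}), $L$ is the least $r$ such that all $A$-invariant processes are Ocone after $\sigma_r$. For $A=\{0,a,b\}$ we have $R=b$, and the optimality of the constant $4$ is the second assertion of Proposition \ref{sum}.

Suppose now that $T_a<\infty$ a.s.\ for some $a\in A\setminus\{0\}$, and apply Section \ref{cuts} to the set $\{0,a\}$. Its group is countable and preserves the law of $M$, so a.s.\ every path in the orbit of $M$ hits $a$. Here $D_n=\{2^n|a|\}$. If $\tau_n<\infty$, then $\D(\tau_n)$ is nonempty by (\ref{reg}), so some path of the orbit first hits $a$ after $\tau_n$, and $\tau_{n+1}<\infty$. Thus a.s.\ all the $\tau_n$ are finite and $|M_{\tau_{n+1}}-M_{\tau_n}|=2^n|a|$, so $M$ is unbounded.\qed

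\medskip

\noindent{\it Proof of Theorem $\ref{main2}$.} By Proposition \ref{squares}, condition $(ii)$ means that $\sum\delta_n^2<\infty$.

Assume $(ii)$, and let $M$ be $A$-invariant and a.s.\ unbounded. By Theorem \ref{main3}, it suffices to show that $\zeta<\infty$ a.s. If $L<\infty$, this follows from (\ref{window}). If $L=\infty$, then $\delta_n\in D_n$ for all $n$, so $\tau_{n+1}$ is the first time after $\tau_n$ at which the path has moved by $\delta_n$. Let $\Delta_n=M_{\tau_{n+1}}-M_{\tau_n}$ if $\tau_{n+1}<\infty$, and $\Delta_n=0$ otherwise. The reflection $\rho_{\tau_n}$ preserves the law of $M$, fixes $\Delta_0,\dots,\Delta_{n-1}$ and changes the sign of $\Delta_n$. So $Y_n=\Delta_0+\dots+\Delta_{n-1}$ is a martingale, and $\e Y_n^2\le\sum_k\delta_k^2$. Hence
\[
\sup_{t<\zeta}|M_t|\le\sup_n|Y_n|+\sup_n\delta_n<\infty\quad\mbox{a.s.}
\]
As $M$ is unbounded, $\zeta<\infty$ a.s.

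If $(ii)$ fails, then $\sum\delta_n^2=\infty$ and $L=\infty$. The process $Z$ has slope $\pm1$ forever, so it is not Ocone after any a.s.\ finite stopping time. It is also a.s.\ unbounded. This is clear if $(\delta_n)$ is unbounded. Otherwise, for $r>0$, let $\nu$ be the first $n$ with $|Z_{s_n}|>r$. Optional stopping gives $\e\sum_{n<\nu}\delta_n^2\le(r+\sup_n\delta_n)^2$, so $\nu<\infty$ a.s. Thus $(i)$ fails.

Finally assume $(ii)$, and let $M$ be $A$-invariant, a.s.\ unbounded, and such that $M_{s+\cdot}-M_s\el M$ for all $s\ge0$. Fix $s,t\ge0$ and put $M'=\rho_{(s+t)\vee\zeta}(M)$. By Theorem \ref{main3} and Lemma \ref{after}, $M'\el M$, so that $M'_{s+\cdot}-M'_s\el M$. On $\{\zeta\le s\}$ this last process is equal to $\rho_t(M_{s+\cdot}-M_s)$, which has the law of $\rho_t(M)$. Therefore, for every Borel set $F$,
\[
\big|\p(\rho_t(M)\in F)-\p(M\in F)\big|\le\p(\zeta>s).
\]
Letting $s\to\infty$, we get $\rho_t(M)\el M$ for all $t\ge0$, and $M$ is an Ocone local martingale.\qed

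\begin{thebibliography}{9}

\bibitem{an} {\sc D.~Andr\'e:} Solution directe du probl\`eme r\'esolu par M.~Bertrand. {\it C. R. Acad. Sci. Paris}, {\bf 105}, 436--437, (1887).

\bibitem{bl} {\sc J.~Brossard and C.~Leuridan:} Characterising Ocone local martingales with reflections. {\it S\'eminaire de Probabilit\'es}, XLV, Lecture Notes in Math., {\bf 2078}, Springer, 2013. Numbering as in arXiv:1208.0111.

\bibitem{cv} {\sc L.~Chaumont and L.~Vostrikova:} Reflection principle and Ocone martingales. {\it Stochastic Process. Appl.}, {\bf 119}, 3816--3833, (2009). arXiv:0807.3816.

\bibitem{dey} {\sc L.E.~Dubins, M.~\'Emery and M.~Yor:} On the L\'evy transformation of Brownian motions and continuous martingales. {\it S\'eminaire de Probabilit\'es}, XXVII, 122--132, Lecture Notes in Math., {\bf 1557}, Springer, 1993.

\bibitem{li} {\sc Z.~Ling:} The Brownian L\'evy transformation is exact. Preprint, arXiv:2611.34609, (2026).

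\bibitem{oc} {\sc D.L.~Ocone:} A symmetry characterization of conditionally independent increment martingales. {\it Barcelona Seminar on Stochastic Analysis}, 147--167, Progr. Probab., {\bf 32}, Birkh\"auser, 1993.

\bibitem{ry} {\sc D.~Revuz and M.~Yor:} {\it Continuous Martingales and Brownian Motion}, third edition, Springer, 1999.

\end{thebibliography}
\end{document}
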